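# A subquadratic bound for Kempe recoloring of planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deschamps, Feghali, Kardoš, Legrand-Duchesne and Pierron proved that any two 5-colorings of an $n$-vertex planar graph are joined by $O(n^{195})$ Kempe changes. We improve this bound to $O(n^{1.95})$. For every fixed number $k\ge 6$ of colors we obtain $O(n\log^6 n)$, which is optimal up to the logarithmic factor.

## 1. Introduction

All colorings are proper, and a $k$-coloring uses colors from $[k]=\{1,\dots,k\}$. An *$\{a,b\}$-chain* is a component of the subgraph induced by the colors $a$ and $b$. A *Kempe change* swaps $a$ and $b$ on one such chain. Let $\mathcal K_k(G)$ be the graph on the $k$-colorings of $G$ in which two colorings are adjacent if they differ by a Kempe change.

**Previous results.** Meyniel [9] proved that $\mathcal K_5(G)$ is connected for every planar graph $G$. Las Vergnas and Meyniel [8] proved that $\mathcal K_k(G)$ is connected whenever $G$ is $(k-1)$-degenerate. Bonamy, Bousquet, Feghali and Johnson [1] conjectured that the diameter in the latter setting is $O(n^2)$. This conjecture covers all planar graphs when $k\ge6$.

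To our knowledge, the best previous bounds on the diameter for $n$-vertex planar graphs are the following.

- For $k=5$, the bound is $O(n^{195})$, due to Deschamps, Feghali, Kardoš, Legrand-Duchesne and Pierron [3]. Their result also gives this bound for $k=6$.
- For $k=7$, it is $O(n^6)$, due to Bousquet and Heinrich [2].
- For $k\ge8$, it is $n(\log n)^{O(1)}$, due to Feghali [5]; see also Zheng and Lu [11].
- For $k\ge10$, it is $O(n)$, due to Dvořák and Feghali [4].

The last three bounds use only single-vertex recolorings.

**New results.**

**Theorem 1.** *For every planar graph $G$ on $n$ vertices, $\mathcal K_5(G)$ has diameter $O(n^{1.95})$. Moreover, any two 5-colorings are joined by a sequence of Kempe changes that recolors each vertex $O(n^{0.95})$ times.*

**Theorem 2.** *For fixed $k\ge6$ and every planar graph $G$ on $n$ vertices, $\mathcal K_k(G)$ has diameter $O(n\log^6n)$.*

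Theorem 2 is new for $k=6$ and $k=7$. In particular, the conjectured quadratic bound holds for planar graphs with $k\ge6$ colors, and even with five colors, where degeneracy does not guarantee connectivity. Edgeless graphs give the lower bound $n$. We do not determine the correct exponent for $k=5$.

**Method.** As in [3], we delete vertices of degree at most six and identify some of their neighbors. We recolor the smaller graph recursively, lift the recoloring sequence, and finish using the Four Color Theorem and a theorem of Fisk and Mohar. In [3], one step of the recursion removes $1/140$ of the vertices and multiplies the cost by $4$. Our step removes more than half of the vertices and multiplies the cost by little more than $2$.

The main new tool is Lemma 6. It allows us to pay this factor only once for many layers of deleted vertices, provided that a local condition holds. It builds on the *full colors* of Bousquet and Heinrich [2] and their layered use by Feghali [5], but works with one color fewer. We also use random simultaneous Kempe changes to prepare many vertices at once, an idea that appears in the four-coloring algorithm of Inoue et al. [7].

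We use without proof the Four Color Theorem, Brooks' theorem, and the two connectivity theorems [8, 9] stated above.

## 2. Rounds and the Fisk–Mohar theorem

Unless stated otherwise, colorings are $k$-colorings with $k\in\{5,6\}$.

Two colorings differ by an *$\{a,b\}$-round* if every color other than $a,b$ has the same class in both. Equivalently, one is obtained from the other by swapping some set of $\{a,b\}$-chains, possibly none. For a set $Q$ of colors, a *$Q$-round* is an $\{a,b\}$-round with $a,b\in Q$. We use four elementary facts.

- **(F1)** A round consists of at most $n$ Kempe changes and recolors each vertex at most once. Two consecutive $\{a,b\}$-rounds form a single round.
- **(F2)** Colorings and rounds of $H$ pull back along any homomorphism $G\to H$. In particular, they restrict to subgraphs.
- **(F3)** Two colorings that differ only on an independent set are joined by at most $\binom k2$ rounds. These rounds involve only the old and new colors of the vertices that change.
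- **(F4)** If $p,q,r,s$ occur in this order on a facial walk of a plane graph, then every $p$–$r$ path meets every $q$–$s$ path. One-vertex paths are allowed.

A *triangulation* is a connected loopless multigraph embedded in the sphere with all faces of length three. Parallel edges are allowed, and the degree $d(v)$ counts edges. Every degree is at least two, and Euler's formula gives
$$\sum_{v\in V(T)}(7-d(v))=|V(T)|+12. \tag{1}$$
The *link* of $v$ is the closed walk of length $d(v)$ through its neighbors in cyclic order. Since the link avoids $v$, a triangulation has no cut vertex.

The next lemma is a quantitative form of the theorem of Fisk [6] and Mohar [10], and its proof runs their arguments in parallel. It gives $O(n\log n)$ Kempe changes, compared with $O(n^3)$ in [3].

**Lemma 3.** *Let $G$ be a planar graph on $n$ vertices with a 3-coloring $\gamma$. Every 4-coloring $\alpha$ of $G$ can be transformed into $\gamma$ by $O(\log n)$ $[4]$-rounds.*

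*Proof.* Label each vertex $v$ by $(\gamma(v),\alpha(v))$, where $\alpha$ denotes the current coloring. Call two labels *compatible* if they differ in both coordinates. Any two labels have a common compatible label. The labels compatible with a given one form a 6-cycle under compatibility. By (F2), we may at any time add labeled vertices, and add edges between vertices with compatible labels.

*Step 1: reaching a triangulation.* By adding $O(n)$ vertices, make $G$ a connected simple plane graph with at least three vertices. Write facial walks as $w_0w_1\cdots$.

In a face of length $\ell\ge6$, add a vertex adjacent to $w_0$ and $w_3$. This creates faces of lengths $5$ and $\ell-1$. In a face of length five, some $\gamma$-color occurs only once, say at $w_0$. Then $w_0$ is compatible with $w_2$ or $w_3$, and we add that chord. We obtain a graph of size $O(n)$ whose faces have length three or four.

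Call a 4-face *fillable* if two opposite vertices, say $w_0,w_2$, have compatible or equal labels. In the first case a chord triangulates the face. In the second case, join $w_1$ to $w_3$ by a path of length one, two or three whose labels follow the 6-cycle of labels compatible with $w_0$. Joining the inner vertices of this path to both $w_0$ and $w_2$ triangulates the face.

In a 4-face that is not fillable, each opposite pair agrees in exactly one coordinate. Some opposite pair agrees in $\gamma$, so we may assume that $\alpha(w_0)=1$ and $\alpha(w_2)=2$. Then $\alpha(w_1),\alpha(w_3)\in\{3,4\}$. By (F4), either $w_0,w_2$ lie in different $\{1,2\}$-chains, or $w_1,w_3$ lie in different $\{3,4\}$-chains. Swapping exactly one of these two chains makes that pair agree in zero or two coordinates, so the face becomes fillable.

Choose a pair of colors uniformly, and swap each of its chains independently with probability $1/2$. Each unfillable 4-face becomes fillable with probability at least $1/12$. Hence some round lets us triangulate at least $1/12$ of the remaining 4-faces. After $O(\log n)$ rounds we have a triangulation of size $O(n)$.

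*Step 2: recoloring the triangulation.* Following Fisk, call an edge *nonsingular* if the third vertices of its two faces have different $\alpha$-colors. Let $E_{ij}$ be the set of nonsingular edges whose ends have colors $i,j$.

We claim that every vertex has even degree in $E_{ij}$. By symmetry, consider $E_{12}$ and a vertex $v$ of color $1$. Its link has even length, since $\gamma$ colors it with two colors. Let $m_{ij}$ count the steps of the link between colors $i$ and $j$. The sum of any two of $m_{23},m_{24},m_{34}$ is even, and so is the sum of all three. Hence each is even. An occurrence of color $2$ on the link contributes $1$ to $m_{23}$ if its edge to $v$ is nonsingular, and $0$ or $2$ otherwise. This proves the claim.

Suppose that $E_{12}$ is the largest of the six sets. By the claim, we can shade the faces black and white so that the shade changes exactly across $E_{12}$. All faces at a vertex of color $3$ or $4$ have the same shade. Swap $3$ and $4$ at the vertices for which this shade is black. This is a round, and it makes every edge of $E_{12}$ singular. Every other edge keeps its status, because the same permutation of colors is applied to its two faces.

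Thus one round reduces the number of nonsingular edges by at least one sixth. After $O(\log n)$ rounds there are none. Propagating from one face shows that $\alpha$ then equals $\gamma$ up to a permutation of $[4]$. At most three more rounds finish the proof. ∎

**Corollary 4.** *Let $\beta$ be a 4-coloring of a planar graph $G$ on $n$ vertices, and let $D$ be one of its color classes. If a $k$-coloring $\alpha$ uses only colors from $[4]$ outside $D$, then $\alpha$ can be transformed into $\beta$ by $O(\log n)$ rounds.*

*Proof.* Give all of $D$ color $5$, using (F3). Apply Lemma 3 to $G-D$, on which $\beta$ uses three colors. Finally, give $D$ its color in $\beta$. ∎

## 3. Lifting rounds

An *extension of depth $h$* is a graph $H$ with a partition
$$V(H)=X\cup U_1\cup\dots\cup U_h$$
such that each layer $U_i$ is independent and each $v\in U_i$ has at most four neighbors in $X\cup U_1\cup\dots\cup U_{i-1}$. These neighbors are the *parents* of $v$. We call $H[X]$ the *core* and put $U=V(H)\setminus X$. The graph $H$ need not be planar.

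A sequence of rounds on $H$ *lifts* a sequence of rounds on the core if the two initial colorings agree on $X$ and the two final colorings agree on $X$.

Let $Q\subseteq[k]$ with $|Q|\ge2$. Given a coloring, let $U_Q$ be the set of vertices of $U$ whose color is in $Q$.

- The coloring is *$Q$-good* if each vertex of $U_Q$ has a parent of every color outside $Q$.
- Two colorings are *$Q$-similar* if they agree on $X$ and have the same class for every color outside $Q$.

Every coloring is $[k]$-good. Both $U_Q$ and $Q$-goodness depend only on the color classes outside $Q$, so they are preserved by $Q$-rounds and by $Q$-similarity.

Let $D_q(h)$ be the supremum of the number of $Q$-rounds needed to join two $Q$-similar $Q$-good colorings. The supremum is over all sets $Q$ of size $q$ and all extensions of depth at most $h$. Clearly $D_2(h)\le1$.

**Lemma 5.**

1. *From an $\{a,b\}$-good coloring, every $\{a,b\}$-round on the core lifts to one $\{a,b\}$-round.*
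2. *From a $Q$-good coloring, every $Q$-round on the core lifts to at most $D_{|Q|}(h)+1$ $Q$-rounds.*
3. *$D_q(h)$ is finite.*

*Proof.* (1) A vertex of $U$ colored $a$ or $b$ has at least three parents of other colors, so it has at most one parent colored $a$ or $b$. Process the layers in order, and swap such a vertex exactly when it has a swapped parent.

(2) Let the round use $a$ and $b$. Construct a $Q$-similar coloring by coloring $U_Q$ greedily, layer by layer, using $a$ or $b$ only when no other color is available. Some color is always missing from the at most four parents, and it lies in $Q$ by goodness. The resulting coloring is $\{a,b\}$-good. Move to it and apply (1).

(3) We have $D_q(0)=0$. For $h\ge1$, regard $H[X\cup U_1]$ as the core. By (F3), at most $15$ $Q$-rounds on this core give $U_1$ its target colors. Lift them by (2), and then correct the remaining layers. This gives $D_q(h)\le16D_q(h-1)+15$. ∎

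### 3.1 Switching the full color

Let $|Q|\ge3$ and $c\in Q$, and write $Q-c$ for $Q\setminus\{c\}$. A $Q$-good coloring is *$c$-full* if every vertex of $U_Q$ has color $c$ or has a parent of color $c$. Equivalently, the coloring is also $(Q-c)$-good.

In a $c$-full coloring, a vertex of $U_Q$ has color $c$ exactly when none of its parents does. Induction over the layers therefore gives:

- **(F5)** Two $Q$-similar $c$-full colorings are $(Q-c)$-similar.

Call an extension *tame* if it satisfies the following condition.

> Suppose that $u\in U$ has four parents, at least one of which lies in $U$. Then, whenever $u$ is a parent of a vertex $w$, it is adjacent to every other parent of $w$.

**Lemma 6.** *Suppose that $H$ is tame or that $k=6$. Let $\varphi$ be $Q$-good, where $|Q|\ge3$, and let $c,c'\in Q$ be distinct. Then there are a $c$-full coloring $\psi$ and a $c'$-full coloring $\psi'$, both $Q$-similar to $\varphi$, that differ by one $\{c,c'\}$-round.*

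*Proof.* We assign to each vertex $v$ the pair $(\psi(v),\psi'(v))$. Every pair will be $(c,c')$, $(c',c)$, or of the form $(a,a)$. Vertices outside $U_Q$ receive $(\varphi(v),\varphi(v))$.

Process $U_Q$ layer by layer. At a vertex $v$, say that $c$ is *blocked* if some parent has $\psi$-color $c$. Say that $c'$ is *blocked* if some parent has $\psi'$-color $c'$. Assign a pair to $v$ as follows.

1. If neither color is blocked, use $(c,c')$.
2. If only $c'$ is blocked, use $(c,c)$.
3. If only $c$ is blocked, use $(c',c')$.
4. If both are blocked and some $a\in Q\setminus\{c,c'\}$ is absent from the parents, use $(a,a)$.
5. Otherwise use $(c',c)$, and call $v$ *exceptional*.

The fullness conditions hold by construction. We check inductively that the pair at $v$ differs in both coordinates from the pair at each parent. This is immediate for rules 1 and 4.

Under rule 5, the parents carry all $k-2$ colors other than $c,c'$, and a further parent blocks $c$. Thus $k=5$, the vertex $v$ has four parents, and that further parent blocks both colors. Its pair is $(c,c')$, so the assignment at $v$ is proper. This parent lies in $U$, because its two colors differ. Consequently, exceptional vertices exist only for $k=5$, and the tameness condition applies to each of them.

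Under rule 2, the only possible conflict is a parent $u$ with $\psi'(u)=c$. Since $c$ is not blocked, $u$ has pair $(c',c)$ and is exceptional. For the same reason, a parent $u'$ that blocks $c'$ has pair $(c',c')$. By tameness, $u$ and $u'$ are adjacent. Both have $\psi$-color $c'$, contrary to the induction hypothesis.

Under rule 3, a conflicting parent is again exceptional, and a parent that blocks $c$ has pair $(c,c)$. These two parents are adjacent and both have $\psi'$-color $c$, which is again a contradiction.

Hence $\psi$ and $\psi'$ are proper. They have the same class for every color other than $c,c'$. ∎

### 3.2 Five colors

To use Lemma 6 recursively, we record how often a sequence of rounds changes the set of colors it uses. Fix a constant $A\ge2$. We define *$Q$-schedules* and their *weights* by induction on $q=|Q|$.

- If $q=2$, a $Q$-schedule is one $Q$-round, and its weight is $0$.
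- If $q\ge3$, a $Q$-schedule is a concatenation $\sigma=\sigma_1\cdots\sigma_t$ with $t\ge0$, where each *piece* $\sigma_i$ is a $(Q-c_i)$-schedule for some $c_i\in Q$. The decomposition is part of the data, and the weight is
$$\|\sigma\|=\sum_{i=1}^t\bigl(A^{q-3}+\|\sigma_i\|\bigr).$$

For $q\ge3$, a schedule $\sigma$ has at most $\|\sigma\|$ rounds. A $Q$-round can be added at either end as a new piece, which increases the weight by
$$1+A+\dots+A^{q-3}\ \le\ A^{q-3}+2A^{q-4}\ \le\ 2A^{q-3}. \tag{2}$$
For $q=2$, an added round is absorbed at no cost, by (F1).

**Proposition 7.** *Let $k=5$, and let $H$ be a tame extension of depth at most $h$. Put*
$$M=\max_qD_q(h),\qquad \lambda=2+\frac{4M+2}{A}.$$
*From a $Q$-good coloring, every $Q$-schedule $\sigma$ on the core lifts to a $Q$-schedule on $H$ of weight at most $\lambda\|\sigma\|+2MA^{|Q|-3}$.*

*Proof.* We use induction on $q=|Q|$. The case $q=2$ is Lemma 5(1). Let $q\ge3$ and $\sigma=\sigma_1\cdots\sigma_t$, where we may assume $t\ge1$.

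First move to a $Q$-similar $c_1$-full coloring, which exists by Lemma 6. This takes at most $M$ rounds and contributes weight at most $2MA^{q-3}$.

Suppose that the current coloring is $c_i$-full and that $\sigma_i$ is the next piece. Lift $\sigma_i$ by induction to a $(Q-c_i)$-schedule of weight at most $\lambda\|\sigma_i\|+2MA^{q-4}$. The resulting coloring is still $Q$-good and $c_i$-full.

If $i<t$ and $c_{i+1}\ne c_i$, apply Lemma 6 to this coloring with $c=c_i$ and $c'=c_{i+1}$. By (F5), we can reach $\psi$ using at most $M$ $(Q-c_i)$-rounds. Append these rounds *inside the current piece*, which adds weight at most $2MA^{q-4}$. Then add the round from $\psi$ to $\psi'$ as a new piece. The coloring is now $c_{i+1}$-full.

By (2), the total weight contributed for index $i$ is at most
$$\bigl(A^{q-3}+\lambda\|\sigma_i\|+4MA^{q-4}\bigr)+\bigl(A^{q-3}+2A^{q-4}\bigr)=\lambda\bigl(A^{q-3}+\|\sigma_i\|\bigr).$$
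Summing over $i$ completes the proof. ∎

### 3.3 Six colors

**Proposition 8.** *If $k=6$ and $h\ge1$, then $D_q(h)=O(h^{q-2})$. Hence every round on the core of an extension of depth at most $h$ lifts to $O(h^4)$ rounds.*

*Proof.* We use induction on $q$, the case $q=2$ being clear. Let $|Q|=q\ge3$, put $B=D_{q-1}(h)+1$, and fix $c\in Q$. By Lemma 6 and (F5), we can switch from one full color to another in at most $B$ rounds, ending with the same coloring of the core.

It follows that, from a $c$-full coloring, any $Q$-round on the core lifts to at most $3B$ rounds that end in a $c$-full coloring. Indeed, switch to a full color $c'\in Q$ that the round does not use, apply Lemma 5(2) to $Q-c'$, and switch back.

We can now make any $Q$-good coloring $c$-full. For $i=h,h-1,\dots,1$, regard $H[X\cup U_1\cup\dots\cup U_i]$ as the core, and suppose that the coloring is $c$-full with respect to this core. This is vacuous for $i=h$. At most $q-1$ rounds on this core give color $c$ to all vertices of $U_i\cap U_Q$ that have no parent of color $c$. Lifting them as above establishes the assumption for $i-1$.

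Thus we reach a $Q$-similar $c$-full coloring in $O(hB)$ rounds. By (F5), any two such colorings are joined by at most $B$ rounds. Hence $D_q(h)=O(hB)$. The last assertion follows from Lemma 5(2). ∎

## 4. Reducing triangulations

### 4.1 One vertex

Consider a face of a colored plane graph with boundary walk $w_0\cdots w_{\ell-1}$, where $\ell\ge4$. If $w_{i-1}$ and $w_{i+1}$ are distinct vertices of the same color, we may *fold* the face. This identifies the two vertices through the face and merges the boundary edges $w_{i-1}w_i$ and $w_iw_{i+1}$. The face becomes shorter by two, the other faces keep their lengths, and no loop is created.

Let $T$ be a colored triangulation with at least six vertices, and let $v$ have degree $d\le6$. To *reduce* $v$, delete it and fold the resulting face until its length is two or three. If the length is two, merge its two edges. We call $v$ *ready* if the required folds are possible. Readiness depends only on the colors along the link and on which positions of the link are the same vertex.

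The result is a triangulation with $\lfloor d/2\rfloor$ fewer vertices. Its faces are those of $T$ not incident with $v$, together with one new face if $d$ is odd. The vertices that remain from the link are called the *parents* of $v$. Counting identifications and incident faces gives the following properties.

- **(R1)** There are at most four parents. There are at most three if $d\le4$, or if $d=5$ and the link repeats a vertex. If $d\le3$, the parents are pairwise adjacent.
- **(R2)** Vertices not adjacent to $v$ keep their degrees. A neighbor that takes part in no identification loses at least one from its degree, and at least two if $d$ is even.
- **(R3)** If $d=4$ and the fold identifies $a$ and $c$, then the new vertex has degree $d(a)+d(c)-4$ and is adjacent to every other parent.

A *random round* chooses a pair of colors uniformly and swaps each of its chains independently with probability $1/2$.

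**Lemma 9.** *From any coloring, after three successive random rounds, a given vertex $v$ of degree at most six is ready with probability at least $p=960^{-3}$.*

*Proof.* We may assume $d(v)\ge4$. Let $w_0w_1\cdots$ be the link. Give the coloring the highest applicable rank from this list:

- Rank 3: $v$ is ready.
- Rank 2: a first fold is possible.
- Rank 1: $w_i=w_{i+2}$ for some $i$, or four consecutive link vertices have distinct colors.
- Rank 0: none of the above.

We show that some round raises any rank below 3. All rounds used below avoid the color of $v$, so their chains lie in $T-v$.

*Rank 1.* Suppose that $w_0=w_2$. By (F4), every $w_1$–$w_3$ path in $T-v$ passes through $w_0$. So $w_1\ne w_3$, and their colors differ because no fold is possible. Both colors differ from that of $w_0$, so $w_1$ and $w_3$ lie in different chains of their two colors. Swapping one of these chains permits a fold.

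If instead $w_0,w_1,w_2,w_3$ have distinct colors, then by (F4) one of the pairs $w_0,w_2$ and $w_1,w_3$ is not joined by a chain. Again one swap permits a fold.

*Rank 2.* Here $d(v)=6$. Make the first fold. The remaining 4-face admits no fold, so it repeats a vertex or has four distinct colors. The argument for rank 1 gives a Kempe change in the folded graph that permits a second fold. Its pullback is a round that makes $v$ ready.

*Rank 0.* Any three consecutive colors on the link are distinct, and no four are. So we may assume that the link is colored $1,2,3,1,2,3$ and that $v$ does not have color $4$. If $w_0,w_2$ lie in different $\{1,3\}$-chains, one swap permits a fold. Otherwise, by (F4), $w_1,w_4$ lie in different $\{2,4\}$-chains. Swapping the chain of $w_1$ gives $w_1,\dots,w_4$ the distinct colors $4,3,1,2$.

The rank depends only on the colors along the link. There are at most $15$ pairs of colors, and at most six chains of each pair meet the link. Hence a random round agrees on the link with any prescribed round, including the trivial one, with probability at least $1/(15\cdot2^6)=1/960$. The lemma follows. ∎

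### 4.2 Batches

Suppose that some rule designates certain vertices of degree at most six as *candidates*. Let $C$ be the current set of candidates. A *batch* consists of three steps.

1. Perform three rounds after which at least $p|C|$ candidates are ready. Such rounds exist by Lemma 9.
2. Choose a set $J$ of $\lceil p|C|/4\rceil$ ready candidates contained in one class of some 4-coloring of the current triangulation.
3. Go through $J$, reducing each vertex that is still a candidate and still ready when its turn comes.

Since $J$ is independent, its vertices take part in no identification during the batch. They remain pairwise nonadjacent and keep their degrees until they are reduced.

**Lemma 10.** *Suppose that each reduction causes at most $24$ other vertices of $J$ to stop being candidates. Then the batch decreases the number of adjacent pairs of vertices by at least $p|C|/100$.*

*Proof.* Suppose that $j$ vertices are reduced and that $j'$ are skipped because they are no longer ready. Then $|J|\le25j+j'$. A vertex that stops being ready has had two of its neighbors identified. So each of these $j+j'$ pairwise nonadjacent vertices lies in fewer adjacent pairs than before. The number of adjacent pairs disjoint from $J$ does not increase. The total decrease is therefore at least $j+j'\ge|J|/25$. ∎

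Consider $h$ successive batches, producing triangulations $T_0,T_1,\dots,T_h$. Let $H_i$ be the graph obtained from $T_0$ by making the identifications of the first $i$ batches while *keeping* the reduced vertices. There are natural homomorphisms
$$T_0=H_0\to H_1\to\dots\to H_h.$$
Ignoring parallel edges, $H_i$ is an extension of depth $i$ with core $T_i$. Its layers are the sets of vertices reduced in batches $i,i-1,\dots,1$, in that order. The parents of a vertex in $H_i$ are the images of its parents at the time of its reduction.

**Lemma 11.** *Let $T_0$ have $n$ vertices and initial coloring $\alpha$. Suppose that, for each $i\le h$ and from any coloring of $H_i$, every round on $T_i$ lifts to at most $L$ rounds on $H_i$.*

1. *At most $3hL$ rounds transform $\alpha$ into the pullback of a coloring of $H_h$.*
2. *If a coloring of $H_h$ uses only colors from $[4]$ on $T_h$, then $O(hL\log n)$ rounds transform its pullback into a 4-coloring of $T_0$.*

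*Proof.* (1) Lift the three rounds of batch $i+1$ to $H_i$. The batch identifies only vertices of equal color, so the resulting coloring is the pullback of a coloring of $H_{i+1}$. Repeat for all $i$ and use (F2).

(2) Suppose that a coloring of $H_{i+1}$ uses only colors from $[4]$ on $T_{i+1}$, and pull it back to $H_i$. On $T_i$, other colors occur only at vertices reduced in batch $i+1$. These lie in one class of a 4-coloring of $T_i$. By Corollary 4, $O(\log n)$ rounds on $T_i$ reach that 4-coloring. Lift them to $H_i$. Doing this for $i=h-1,\dots,0$ and using (F2) proves the claim. ∎

## 5. Independent sets of vertices of degree five

The Four Color Theorem provides an independent set containing a quarter of any given set of vertices. To get an exponent below $2$, we need a better ratio for vertices of degree five.

**Lemma 12.** *Let $T$ be a triangulation with at least $22$ vertices. Let $S$ be a set of vertices, each of which has degree five, five distinct neighbors, and no neighbor of degree four. Then $S$ contains an independent set of size at least $\frac3{10}|S|$.*

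*Proof.* We use induction on $|S|$. Suppose that a nonempty independent set $J\subseteq S$ satisfies $|N[J]\cap S|\le\frac{10}3|J|$, where $N[J]$ is its closed neighborhood. Then we are done by applying induction to $S\setminus N[J]$. So we may assume that $T[S]$ is connected and has minimum degree at least three. Note that no edge with an end in $S$ has a parallel copy.

**Case 1: some $z\in S$ has all its neighbors in $S$.**

Let these neighbors be $r_0,\dots,r_4$ in cyclic order, with indices modulo five. Let $r_ir_{i+1}y_i$ be the second face on the edge $r_ir_{i+1}$. The five distinct neighbors of $r_i$, in cyclic order, are
$$y_{i-1},\ r_{i-1},\ z,\ r_{i+1},\ y_i.$$
Hence the only vertex among $z,r_0,\dots,r_4$ that could equal $y_i$ is $r_{i+3}$. If $y_i=r_{i+3}$, then the neighbor list of $r_{i+3}$ forces $y_{i+2}=r_i$. Repeating this gives $y_j=r_{j+3}$ for all $j$, and hence a $K_6$, contradicting planarity. So no $y_i$ is among $z,r_0,\dots,r_4$.

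If no $y_i$ lies in $S$, take $J=\{r_0,r_2\}$, for which $|N[J]\cap S|=6$. We may therefore assume $y_3\in S$.

Whenever $y_i\in S$, its neighbors in cyclic order are $y_{i-1},r_i,r_{i+1},y_{i+1},t_i$ for some vertex $t_i$. It has at most three neighbors among the $r_j$, so it differs from $y_{i\pm2}$, and hence from every other $y_j$. If also $y_{i+1}\in S$, then $t_i=t_{i+1}$.

Thus $J=\{r_0,r_2,y_3\}$ is independent, and $N[J]$ is contained in
$$Z=\{z,r_0,\dots,r_4,y_0,\dots,y_4,t_3\}.$$
If at least two of the six entries $y_0,\dots,y_4,t_3$ lie outside $S$, then $|N[J]\cap S|\le10$ and we are done.

Otherwise at least four of the $y_i$ lie in $S$, and all of these have $t_i=t_3$. If all five lie in $S$, then $t_3$ is the only vertex of $Z$ that can have a neighbor outside $Z$. If some $y_j$ lies outside $S$, then $t_3\in S$ and its neighbors are exactly $y_0,\dots,y_4$. Then only $y_j$ can have a neighbor outside $Z$. Since $|V(T)|>12$, either situation gives a cut vertex, which is impossible.

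**Case 2: all degrees in $T[S]$ are three or four.**

Call a face an *$S$-face* if its three vertices lie in $S$. Each vertex of $S$ lies on one, two or three $S$-faces, and these are consecutive around it. Call the vertex an *ear* if it lies on just one. An ear is incident with exactly one edge of $T[S]$ that lies on no $S$-face; call such an edge a *connector*. Other vertices are incident with no connector.

Group the $S$-faces into *patches*, the components under the relation of sharing an edge. The vertex sets of the patches partition $S$.

If an $S$-face shares all three edges with $S$-faces, then its patch consists of exactly these four faces. We call this patch a *sun*; it has six vertices, three of them ears. In every other patch, the faces form a path or a cycle. The $S$-faces at each vertex form a single fan of at most three faces, so the faces of such a patch are $p_ip_{i+1}p_{i+2}$ for distinct vertices $p_1,\dots,p_m$. The patch is therefore a single triangle, a *strip* with $m\ge4$ and ears $p_1,p_m$, or a *cyclic strip* with indices modulo $m$.

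*Suppose that there is a cyclic strip.* It has no ears, so it contains all of $S$. Each $p_i$ has one neighbor outside $S$, and $p_i,p_{i+2}$ have the same one. Every face meeting $S$ has at least two vertices in $S$. So these faces are closed under sharing an edge, and they are all the faces of $T$. Hence $|V(T)|\le m+2$ and $m\ge20$. The strip has an independent set of size $\lfloor m/3\rfloor\ge\frac3{10}m$.

*Suppose that a connector joins the two ears of a strip.* Again the strip contains all of $S$. If $m\not\equiv1\pmod 3$, coloring $p_i$ by $i$ modulo three is proper, and we are done. If $m\equiv1\pmod3$ and $m\ge10$, then $\{p_2,p_5,\dots,p_{m-2}\}$ is large enough.

It remains to exclude $m=4$ and $m=7$. Let $o,o'$ be the third vertices of the two faces on $p_1p_m$. They are the two neighbors of $p_1$ outside $S$, and also those of $p_m$.

- If $m=4$, each of $p_2,p_3$ has two neighbors outside $S$, and each of these is adjacent to $p_1$ or $p_4$. They must be $o$ and $o'$. Then $S\cup\{o\}$ spans a $K_5$, a contradiction.
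- If $m=7$, then $p_3$ and $p_5$ have the same unique neighbor $y$ outside $S$. The triangles $yp_1p_3$, $yp_3p_5$ and $yp_5p_7$ are faces. Since $y\in\{o,o'\}$, so is $yp_7p_1$. Thus $y$ has degree four, contrary to the hypothesis.

*In the remaining case we 3-color $T[S]$.* Form a graph on the ears of the triangles and suns, joining two ears if they lie in the same patch or are joined by a connector. It has maximum degree at most three, and the order of each component is divisible by three. By Brooks' theorem it is 3-colorable. This coloring extends to each sun.

Now color the strips one at a time. Each of the two ears has at most one forbidden color. Depending on $m$, the 3-colorings of a strip give its ears either any common color or any pair of distinct colors. In both cases the forbidden colors can be avoided. So $S$ contains an independent set of size at least $|S|/3$. ∎

## 6. Removing more than half of the vertices

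**Proposition 13.** *There is an absolute constant $h_0$ with the following property. For every 5-colored triangulation with $n$ vertices, where $n$ is sufficiently large, there is a sequence of $h\le h_0$ batches such that $|V(T_h)|\le0.48n$ and $H_h$ is tame.*

*Proof.* Let $\delta>0$ be a small constant, to be chosen at the end. The constants implicit in $O(\delta n)$ below do not depend on $\delta$.

There are three stages, each with its own rule for candidates. In each stage we perform batches as long as at least $\delta n$ candidates exist. If at most $n/3$ vertices remain after some batch, we stop altogether. Thus all triangulations that occur have at least $n/4\ge22$ vertices.

Each rule will satisfy the hypothesis of Lemma 10. Initially there are fewer than $3n$ adjacent pairs, so the total number of batches is at most $h_0=\lceil300/(p\delta)\rceil$.

To ensure tameness, we maintain marks. Initially no vertex is marked. A vertex formed by an identification is marked if either of its constituents was marked. After each reduction, we also mark every parent that is nonadjacent to some other parent of the reduced vertex.

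**Stage 0.** The candidates are the vertices of degree at most three. By (R2), reducing a vertex of $J$ leaves the other vertices of $J$ candidates. By (R1), no marks are created. Let $n_0\le n$ be the number of vertices at the end of this stage.

**Stage 1.** A vertex is *eligible* if it has one of the following types:

1. degree at most three;
2. degree four and marked;
3. degree four and unmarked;
4. degree six and unmarked;
5. degree five, and either unmarked or with a repeated vertex on its link.

The candidates are the eligible vertices that have no eligible neighbor of smaller type.

When $v\in J$ is reduced, the other candidates in $J$ keep their types. Only the at most four parents of $v$ can acquire one of the types 1–4, and a parent that does so has at most six neighbors. So the hypothesis of Lemma 10 holds.

Every eligible vertex is joined to a candidate by a path of eligible vertices of length at most four. Eligible vertices have degree at most six. Hence only $O(\delta n)$ vertices are eligible at the end of the stage.

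To measure progress, give each vertex the following value.

| degree | $\le3$ | $4$ | $5$ | $6$ | $\ge7$ |
|---|---|---|---|---|---|
| unmarked | 3 | 3 | 2 | 1 | 0 |
| marked | 3 | 2 | 0 | 0 | 0 |

*Claim. Reducing a candidate $v$ of degree $d$ decreases the total value by at most $3\lfloor d/2\rfloor$.*

First consider a neighbor that takes part in no identification. By (R2) and the table, its value can decrease only if it changes from unmarked of degree six to marked of degree five. By (R1) and (R2), this requires $d=5$. But then $v$ would have type 5 and a neighbor of type 4, so it would not be a candidate.

It remains to bound the loss at $v$ and at the identified vertices.

- If $d\le3$, the loss is at most $3$.
- If $d=5$ or $d=6$, every neighbor has degree at least five, and hence value at most two. At most two or four neighbors, respectively, take part in identifications. The loss is at most $2+2\cdot2=6$ or $1+4\cdot2=9$, respectively.
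- If $d=4$, let the fold identify $a$ and $c$ into $x$. Both have degree at least four. There are three possibilities.
  - One of $a,c$ has value zero. Then the identification loses at most $3$, and the total loss is at most $6$.
  - Both are unmarked and have positive value. By (R3), $x$ is unmarked, $d(x)\ge4$, and $7-d(x)=(7-d(a))+(7-d(c))-3$. Again the identification loses at most $3$, and the total loss is at most $6$.
  - One of them, say $a$, is marked and has degree four. Since $v$ is a candidate, it is also marked, so $v$ and $a$ both have value $2$. We have $d(x)=d(c)$, so the value of $x$ is at least that of $c$ minus $2$. The total loss is at most $6$.

This proves the claim.

At the start of Stage 1, no vertex is marked and fewer than $\delta n$ vertices have degree at most three. By (1), the total value is at least $n_0-2\delta n$. At the end it is $O(\delta n)$, since every vertex of positive value is eligible. By the claim, the value drops by at most three for each vertex removed. So the number $n_1$ of vertices after Stage 1 satisfies
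$$n_1\le\tfrac23n_0+O(\delta n)\le\tfrac23n+O(\delta n). \tag{3}$$

**Stage 2.** In the current triangulation, let $S$ be the set of all vertices satisfying the conditions of Lemma 12. Let $S_6$ be the set of vertices of degree six. Every vertex of degree at most five outside $S$ is eligible or adjacent to an eligible vertex, so there are $O(\delta n)$ such vertices. By (1),
$$2|S|+|S_6|\ge n_1-O(\delta n).$$

For an independent set $I\subseteq S\cup S_6$, put $r(I)=2|I\cap S|+3|I\cap S_6|$, and choose $I$ to maximize $r(I)$. The Four Color Theorem gives $r(I)\ge\frac14(2|S|+3|S_6|)$. Lemma 12 gives $r(I)\ge\frac35|S|$. Averaging these bounds with weights $\frac38$ and $\frac58$ yields
$$r(I)\ge\tfrac9{32}\bigl(2|S|+|S_6|\bigr)\ge\tfrac9{32}n_1-O(\delta n).$$

The candidates in Stage 2 are the vertices of $I$ that have not yet been reduced. They take part in no identification, remain independent, and keep their degrees. So the hypothesis of Lemma 10 holds, and the stage removes at least $r(I)-3\delta n$ vertices. By (3), the number of vertices left is at most
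$$\tfrac{23}{32}n_1+O(\delta n)\le\tfrac{23}{48}n+O(\delta n).$$
Since $23/48<0.48$, we can choose an absolute constant $\delta$ for which this is at most $0.48n$.

**Tameness.** Let $u$ be a reduced vertex that has four parents in $H_h$, one of them outside the core. The vertex $u$ was not reduced in Stage 2: since $I$ is independent, all parents of vertices reduced in that stage lie in the core. By (R1), $u$ was reduced in Stage 1, and had either degree six, or degree five with five distinct neighbors. As $u$ was eligible, it was unmarked when it was reduced.

Suppose that $u$ is a parent of $w$ in $H_h$. Then $w$ was reduced earlier, and one of its parents $u_0$ at that time has image $u$. Marks are inherited, so $u_0$ was unmarked just after the reduction of $w$. Hence $u_0$ was adjacent to every other parent of $w$. Later identifications preserve these adjacencies, so $H_h$ is tame. ∎

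## 7. Proofs of the theorems

Every colored planar graph $G$ on $n$ vertices is contained in a colored triangulation with $O(n)$ vertices. To see this, first add $O(n)$ vertices to make it connected and of order at least three. In a face of length at least four, add a chord $w_{i-1}w_{i+1}$ whenever its ends have different colors. If there is no such chord, the boundary uses only two colors, and we add a central vertex of a third color.

By Corollary 4, any two 4-colorings of $G$ are joined by $O(\log n)$ rounds when five colors are available. By (F2), it therefore suffices to bound the number of rounds needed to reach some 4-coloring of a colored triangulation.

**Proof of Theorem 1.** Take $h_0$ from Proposition 13 and put $M=\max_qD_q(h_0)$. Choose $A$ so large that $\lambda\le2.005$ in Proposition 7. All of these are absolute constants.

Let $W(x)$ be the least number such that every 5-coloring of every triangulation with at most $x$ vertices can be transformed into a 4-coloring by a $[5]$-schedule of weight at most $W(x)$. This is finite by Meyniel's theorem and the Four Color Theorem.

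Given a 5-colored triangulation with $n$ vertices, where $n$ is large, apply Proposition 13. By Lemma 5(2), Lemma 11 applies with $L=M+1$. We recolor in three steps.

1. By Lemma 11(1), $O(1)$ rounds reach the pullback of a coloring of the tame extension $H_h$.
2. A schedule of weight at most $W(0.48n)$ transforms the coloring of the core $T_h$ into a 4-coloring. By Proposition 7, it lifts to a schedule on $H_h$ of weight at most $2.005\,W(0.48n)+O(1)$. We pull this schedule back to the original triangulation.
3. By Lemma 11(2), $O(\log n)$ further rounds reach a 4-coloring.

By (2), each round in the first and third steps adds $O(1)$ to the weight. Hence
$$W(n)\le2.005\,W(0.48n)+O(\log n).$$
Since $2.005\cdot0.48^{0.95}<0.999$, it follows that $W(n)=O(n^{0.95})$.

The number of rounds in a $[5]$-schedule is at most its weight. So any two 5-colorings of $G$ are joined by $O(n^{0.95})$ rounds. Both assertions of Theorem 1 now follow from (F1). ∎

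**Proof of Theorem 2.** First let $k=6$. Perform batches with all vertices of degree at most six as candidates, until fewer than $22$ vertices remain. The hypothesis of Lemma 10 holds by (R2).

By (1), a triangulation with $m$ vertices has at least $m/5$ candidates. It has fewer than $3m$ adjacent pairs. By Lemma 10, each batch therefore removes a fixed positive fraction of the adjacent pairs, so there are $h=O(\log n)$ batches.

By Proposition 8, Lemma 11 applies with $L=O(\log^4n)$. The final core has bounded size and its underlying simple graph is 5-degenerate. By [8] and the Four Color Theorem, $O(1)$ rounds transform its coloring into a 4-coloring. Lifting these rounds and applying both parts of Lemma 11 gives a total of $O(hL\log n)=O(\log^6n)$ rounds.

For $k>6$, eliminate each color $j=k,k-1,\dots,7$ in turn, by applying the case of six colors to the subgraph colored from $\{1,\dots,5,j\}$. Rounds on this subgraph are rounds on $G$. Then apply the case $k=6$ to all of $G$. The theorem follows from (F1). ∎
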